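# Water-Wave String Theories beyond the 't Hooft Limit

Claude

*Autonomous unpublished manuscript*

## Abstract

Iyer, Johnson and Pennington used a 't Hooft limit to argue that the string equations of the dispersive water wave hierarchy have smooth solutions joining two perturbative regimes. They treated flows $n\le4$, including their conjectured type IIA and IIB minimal strings. We study the full differential equations at arbitrary order.

We give an explicit criterion under which a 't Hooft curve lifts to an exact real pole-free solution for large but finite parameters. It yields non-perturbative type 0B solutions for every $(2,4k)$ model at sufficiently large flux.

We then prove that the type II curves do not lift. For every flow $n\equiv0 \bmod 4$ and all values of the parameters, their two asymptotic expansions require incompatible Stokes data. For the other sign choices of these expansions we find either the same obstruction or an exact selection rule.

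## 1 Introduction

A minimal string theory is encoded in a non-linear ordinary differential equation, its string equation. World-sheet perturbation theory gives asymptotic expansions as $x\to\pm\infty$. A non-perturbative completion is a solution on the real line that has both.

For type 0B strings with R–R flux, Klebanov, Maldacena and Seiberg [3] supported the existence of such a solution with a large-flux limit, in which the equation becomes algebraic. Iyer, Johnson and Pennington [1, 2] embedded the type 0 theories in the dispersive water wave (DWW) string equations, a Painlevé IV hierarchy [4] with two parameters $c,\Gamma$. They conjectured that for $n\equiv0\bmod4$ the lines $c=0$ and $\Gamma^2=\frac14$ describe type IIA and IIB strings. In [1] they found smooth algebraic curves joining the relevant expansions at $n=4$, and inferred that these theories have non-perturbative completions.

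Exact results are available in special cases. The $n=2$ type 0B model reduces to Painlevé II, whose pole-free solutions are treated in [5]. At zero flux the symmetric sector is the Painlevé II hierarchy, for which see [6] and, for recent string applications, [7]. For $n=1$ there are connection formulae [8] and results on real solutions [9]. We know of no existence proof for type 0B with flux at $n\ge4$, and of no treatment of the type II problem beyond [1].

We prove two theorems. Theorem 1 lifts a large family of 't Hooft curves, for all $n\geq2$, to exact solutions. It covers six of the ten interpolating curves listed in [1] for $n=4$. Theorem 2 constrains the three curves that end on the class 4 expansion, together with their analogues for all $n\equiv 0\bmod 4$. In particular, it shows that the two type II completions proposed in [1] do not exist. The tenth curve is the familiar type 0A one, which we do not discuss.

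The tools are standard: exponential dichotomies [13] and the isomonodromy method [11]. The use of Stokes data to classify completions of string theories appears in [10]. The link between the linearized equation and the double turning points of the Lax pair, used in Lemma 1, is known from [12].

Section 2 reviews the DWW system, and section 3 solves its 't Hooft limit for general $n$. Sections 4 and 5 prove the two theorems, and section 6 discusses what remains open. An appendix proves the WKB lemma used in section 5.

## 2 The DWW system: A brief review

### 2.1 The string equations

We set $\nu=1$, write a prime for $\partial_x$, and put $N=n+1$ and $\tau=2/g_n$. The DWW polynomials are defined by $L_0=2$, $K_0=0$ and
$$L_{j+1}=\tfrac12uL_j-\tfrac12L_j'+K_j,\qquad K_{j+1}'=vL_j'+\tfrac12v'L_j+\tfrac12uK_j'+\tfrac12K_j''.$$
The polynomial $L_j$ has weight $j$ when $u,v,\partial_x$ have weights $1,2,1$. With
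$$\mathcal L=x+\tfrac\tau2L_n,\qquad \mathcal K=\tfrac\tau2K_n,\qquad V=\tfrac14u^2-v+\tfrac12u',$$
the string equations are
$$-\tfrac12\mathcal L'+\tfrac12u\mathcal L+\mathcal K=c,\qquad V\mathcal L^2-\tfrac12\mathcal L\mathcal L''+\tfrac14\mathcal L'^2=\Gamma^2. \tag{1}$$
The first is equivalent to
$$E_1\equiv\tfrac12xu+\tfrac\tau2L_N=c+\tfrac12 .$$
For $n=2k$ the string theories have $(-1)^k\tau<0$, and a rescaling sets $|\tau|=1$. Type 0B is the reduction $\mathcal L=0$, with $v=-r^2$ and flux proportional to $c$ [2].

Let $Q=\lambda^2-u\lambda+V$ and $R=\sum_jL_j\lambda^{-j}$. Eliminating $K_j$ from the recursion gives $2QR'+Q'R-\frac12R'''=0$. Integrating, and using homogeneity to fix the constant, we get
$$QR^2-\tfrac12RR''+\tfrac14R'^2=4\lambda^2. \tag{2}$$
Hence, for even $n$, the string equations have the symmetry
$$(u,V,c,\Gamma)\to(-u,V,-c-1,\Gamma). \tag{3}$$
For constant $u=2\rho z$ and $V=\rho^2$, equation (2) gives $L_j=2\rho^jP_j(z)$, where $P_j$ is the Legendre polynomial. At $V=0$ this becomes $L_j=2d_ju^j$, with $d_j=4^{-j}\binom{2j}{j}$.

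### 2.2 The linear problem

Define a polynomial $B(\lambda)$ by
$$\Phi\equiv\tfrac12(\tau\lambda^n+x)R=B+E_1\lambda^{-1}+O(\lambda^{-2}). \tag{4}$$
Then $B(0)=\mathcal L$. We use a scalar form of the Lax pair of the hierarchy [4]:
$$\psi''=Q\psi,\qquad \lambda\psi_\lambda=B\psi'-\tfrac12B'\psi. \tag{5}$$
The equation for $R$ gives
$$2QB'+Q'B-\tfrac12B'''=\lambda Q_\lambda-2\lambda E_1'+\left(2V\mathcal L'+V'\mathcal L-\tfrac12\mathcal L'''\right).$$
The last two terms vanish by (1), and what remains is the compatibility condition of (5).

For a function $f(x,\lambda)$, put
$$e_1=f'+f^2-Q,\qquad e_2=\lambda f_\lambda-(Bf-\tfrac12B')'.$$
The Riccati form of (5), for $f=\psi'/\psi$, is $e_1=e_2=0$. For arbitrary $f$, compatibility gives the identity
$$e_2'+2fe_2=\lambda\,\partial_\lambda e_1-Be_1'-2B'e_1. \tag{6}$$

### 2.3 Perturbative ends

Let $\sigma=\pm1$, and let $T=|x|^{N/n}$ be the inverse string coupling. We say that a solution has a *perturbative end* $(u_0,v_0)$ as $x\to\sigma\infty$ if
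$$u=|x|^{1/n}\big(u_0+O(T^{-1})\big),\qquad v=|x|^{2/n}\big(v_0+O(T^{-1})\big),$$
and $u^{(j)}=O(|x|^{1/n-j})$, $v^{(j)}=O(|x|^{2/n-j})$ for all $j$. This holds whenever $u,v$ have one of the expansions of [1], differentiable term by term.

Write $\rho^2=u_0^2/4-v_0$, and $u_0=2\rho z$ if $\rho\neq0$. At leading order, (1) leaves the five classes of [1, 2].

- If $\rho=0$, then either $u_0=0$ (class 2) or $\sigma+2\tau d_Nu_0^n=0$ (class 4).
- If $\rho\ne0$, then $\sigma+\tau\rho^nP_n(z)=0$ and $(1-z^2)P_n'(z)=0$. The root $z=0$ is class 1, the roots $z=\pm1$ are class 3, and the others are class 5.

On a Legendre polynomial, a prime denotes $d/dz$. We used the identity
$$(1-z^2)P_n'=N(zP_n-P_{n+1})=n(P_{n-1}-zP_n).$$

Now take $n=4\ell$ and $\tau=-1$, and suppose $v_0$ is real. Class 4 then occurs only at $+\infty$, with $b=(2d_N)^{-1/n}$ and
$$4^+:\ u_0=\pm b,\qquad\qquad 4^-:\ u_0=\pm ib.$$
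At $-\infty$, class 5 has either $\rho$ real, denoted $5^-$, or $\rho$ imaginary, denoted $5^+$. The superscript is always the sign of $v_0$. As in [1], $A|B$ denotes a solution of class $A$ at $-\infty$ and class $B$ at $+\infty$.

## 3 The 't Hooft limit for all $n$

Drop the derivatives in (1), and put $u=2\rho z$ and $v=-\rho^2(1-z^2)$, with $\rho\neq0$. Since $\Gamma$ enters only through its square, we may write the second equation as $\rho\mathcal L=\Gamma$. The algebraic equations are then solved by
$$\rho^N=-\frac{N(c-z\Gamma)}{\tau(1-z^2)P_n'(z)},\qquad x=\frac\Gamma\rho-\tau\rho^nP_n(z). \tag{7}$$
Four kinds of curve concern us. In the last three, $n=4\ell$ and $\tau=-1$.

1. **Curves between consecutive zeros.** Let $z$ run between consecutive zeros of $(1-z^2)P_n'$, on a closed interval where $c-z\Gamma\neq0$. Then $\rho$ diverges at both ends. There $P_n$ has opposite signs, so the curve joins $x=-\infty$ to $x=+\infty$.

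2. **Type IIA.** For $c=0$, equation (7) depends only on $z^2$. Let $z_1$ be the smallest positive zero of $P_n'$. The range $-\infty<z^2<z_1^2$ gives a curve with real $x$ and $v<0$, of type $5^-|4^-$. Along it, $u$ passes from real to imaginary values.

3. **Type IIB.** For $\Gamma=0$ there is also the branch $v=u^2/4$, $x=2c/u+2d_Nu^n$. For real $u$ with $cu<0$ it is a curve of type $2|4^+$.

4. **The curve at $c=\Gamma$.** The range from the largest zero of $P_n'$ to $z=\infty$ gives a curve of type $5^-|4^+$.

## 4 Expansion matching: The curves that survive

**Theorem 1.** *Let $n\ge2$ and let $\tau\neq0$ be real. Let $I$ be the closed interval between two consecutive zeros of $(1-z^2)P_n'$. Suppose the real pair $(c_*,\Gamma_*)$ satisfies $\tau(c_*-z\Gamma_*)P_n'<0$ in the interior of $I$, and*
$$|\Gamma_*|\sqrt{1-z^2}\,|P_n'(z)|<N\,|c_*-z\Gamma_*|\quad\text{on } I. \tag{8}$$
*Then, for all sufficiently large $\Lambda$, the string equations with $(c,\Gamma)=\Lambda(c_*,\Gamma_*)$ have a real solution that is analytic on the whole real line. Uniformly in $x$ and $\Lambda$,*
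$$u=2\rho z+O(\rho^{-n}),\qquad v=-\rho^2(1-z^2)+O(\rho^{1-n}),$$
*where $(\rho(x),z(x))$ is the curve (7) with $z\in I$ and $\rho>0$. At each end the solution has the corresponding perturbative expansion to all orders.*

### 4.1 A regular form of the equations

Introduce $p$ by $V=p'+p^2$, and consider the system
$$E_1=c+\tfrac12,\qquad E_2\equiv xp+\tfrac\tau2\left(pL_n-\tfrac12L_n'\right)=\Gamma+\tfrac12. \tag{9}$$
The second equation says that $p\mathcal L-\frac12\mathcal L'=\Gamma$. Using it and its derivative, the left side of the second equation in (1) becomes $(p\mathcal L-\frac12\mathcal L')^2$. So (9) implies (1).

By (2), the linear parts of $L_{2i+1}$ and $L_{2i+2}$ are $4^{-i}u^{(2i)}$ and $-4^{-i}V^{(2i)}$. Therefore (9) expresses $u^{(n)}$ and $p^{(n)}$ as polynomials in $x$ and lower derivatives.

If we freeze $x$ and drop the two constants $\frac12$, then $(u,p)=(2\rho z,\rho)$ from (7) is an equilibrium. By homogeneity we may rescale it to $\rho=1$. The rescaled parameters $x/\rho^n$, $c/\rho^N$ and $\Gamma/\rho^N$ are smooth functions of $z$ on the closed interval $I$, independent of $\Lambda$.

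**Lemma 1.** *For every $z\in I$, the linearization at this equilibrium has no non-zero solution proportional to $e^{\kappa x}$ with $\operatorname{Re}\kappa=0$.*

*Proof.* Suppose there is one. Equation (2) gives $(4Q-\kappa^2)\,\delta\Phi=-2\Phi\,\delta Q$. Take the polynomial part in $\lambda$, using (4) and $\delta E_1=0$. This shows that
$$(4Q-\kappa^2)\,\delta B+2B\,\delta Q$$
is independent of $\lambda$. Since $\delta V=(\kappa+2\rho)\delta p$, its value at $\lambda=0$ is
$$2(2\rho+\kappa)\left[(\rho-\tfrac12\kappa)\,\delta\mathcal L+\mathcal L\,\delta p\right]=2(2\rho+\kappa)\,\delta E_2=0 .$$

If $\delta Q\equiv0$, then $\delta u=0$ and $\kappa=-2\rho$, which is not imaginary. Otherwise $\delta Q$ has degree at most one, so the quadratic $4Q-\kappa^2$ shares a root with $B$. It is therefore enough to show that $B\neq0$ wherever $Q\le0$.

Set $\rho=1$. The points with $Q\le0$ are $\lambda=z+ia$ with $|a|\ge\sqrt{1-z^2}$. By reality we may take $a\geq0$.

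Laplace's integral reads $P_j(z)=\langle\zeta^j\rangle$. Here $\zeta=z+i\tilde a$, with $\tilde a=\sqrt{1-z^2}\cos\vartheta$, and the average is over $\vartheta\in[0,\pi]$. Thus
$$B=\mathcal L+\tau\lambda\left\langle\frac{\lambda^n-\zeta^n}{\lambda-\zeta}\right\rangle .$$
At $z=\pm1$ we have $\mathcal L=0$, so $B(z)=n\tau z^n\ne0$. The other zeros of $B$ lie in the closed unit disc, so none is on the line $\operatorname{Re}\lambda=z$.

For $|z|<1$, equations (7) and (8) give $|\mathcal L/\tau|<\sqrt{1-z^2}\le a$. Also $|\zeta|\le1\le|\lambda|$, so
$$\operatorname{Re}\big(1-(\zeta/\lambda)^n\big)\ge1-|\zeta/\lambda|^2=(a^2-\tilde a^2)/|\lambda|^2 .$$
Consequently
$$\operatorname{Re}\frac{iB}{\tau\lambda^N}\ \ge\ \operatorname{Re}\left\langle\frac{1-(\zeta/\lambda)^n}{a-\tilde a}\right\rangle-\frac{|\mathcal L/\tau|}{|\lambda|^N}\ \ge\ \frac{a-|\mathcal L/\tau|}{|\lambda|^2}>0.\qquad\square$$

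### 4.2 Proof of Theorem 1

The case $\kappa=0$ of Lemma 1 says that the Jacobian of the algebraic equations with respect to $(u,p)$ is invertible. By compactness of $I$, its inverse is $O(\rho^{-n})$. Hence $x$ is a global coordinate on the curve (7), and $d(u,p)/dx=O(\rho^{1-n})$ along it.

Put $dt=\rho\,dx$. Then $t$ ranges over $\mathbb R$, and
$$\frac{dz}{dt},\ \frac{d\log\rho}{dt}=O(\rho^{-N}),\qquad \rho^{-N}\le C/\Lambda .$$
Let $W$ be the vector of the $2n$ quantities $\rho^{-j-1}u^{(j)}$ and $\rho^{-j-1}p^{(j)}$, for $0\le j<n$. Let $w$ be its deviation from the rescaled equilibrium. Equation (9) becomes
$$\frac{dw}{dt}=\mathcal A(z(t))\,w+\mathcal N(w,t).$$
For bounded $w$, the remainder satisfies
$$\mathcal N=O(|w|^2+\rho^{-N}),\qquad \partial_w\mathcal N=O(|w|+\rho^{-N}).$$
The constants $\frac12$ in (9) are included in $\mathcal N$.

We use the following result [13, Lecture 6, Proposition 1]. Suppose a bounded matrix function on $\mathbb R$ has eigenvalues a fixed distance from the imaginary axis, and has sufficiently small derivative. Then the associated linear system has an exponential dichotomy, with constants depending only on the bound and the distance.

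By Lemma 1 this applies for large $\Lambda$. The linear system therefore has a real Green function bounded by $Ce^{-\gamma|t-t'|}$, with $C$ and $\gamma$ independent of $\Lambda$.

For large $\Lambda$ we also have $|d\log\rho^N/dt|\le\gamma/2$. The integral equation for $w$ is then a contraction on a fixed ball in the norm $\sup_t\rho^N|w|$. Its fixed point is real, global and $O(\rho^{-N})$. This gives the stated estimates. The solution is analytic because the differential equation is polynomial.

At either end, invertibility of the Jacobian determines a unique formal solution in powers of $T^{-1}$, and $|t|$ is asymptotically proportional to $T$. The difference between $W$ and a sufficiently long truncation is bounded. It solves a linear system whose matrix has a hyperbolic limit and whose forcing is $O(T^{-K})$, for any prescribed $K$. Such a bounded solution is $O(T^{-K})$. $\square$

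### 4.3 Applications

**Type 0B.** Take $n=2k\ge4$ and $\Gamma=0$, so that (8) is automatic. For either sign of $c$, exactly one of the two intervals adjacent to $z=0$ satisfies the sign condition.

Equation (9) gives $\mathcal L=C\exp(2\int p\,dx)$. Since $p\geq\rho/2$ and $\mathcal L$ grows at most polynomially, $C=0$. Moreover $v<0$ everywhere, so $r=\sqrt{-v}$ is real and smooth. We obtain:

**Corollary 1.** *For every $k\ge2$ and all sufficiently large flux of either sign, the type 0B string equation of the $(2,4k)$ model has a smooth real solution. It joins the $\mathbb Z_2$-breaking expansion at $-\infty$ to the symmetric expansion at $+\infty$.*

**The case $n=4$.** Here $z_1=\sqrt{3/7}$, and
$$\tfrac15\sqrt{1-z^2}\,|P_4'|=\tfrac12|z|\sqrt{1-z^2}\,|7z^2-3|.$$
This is less than $z$ on $[z_1,1]$, and less than $1-|z|$ on $[-z_1,0]$. So Theorem 1 applies to the following six curves of [1].

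| Type | Interval | $(c_*,\Gamma_*)$ |
|---|---|---|
| $5\vert1$ | $[-z_1,0]$ | $(1,0),\ (1,1),\ (1,-1)$ |
| $5\vert3$ | $[z_1,1]$ | $(1,0),\ (0,-1),\ (1,-1)$ |

## 5 Expansion matching: The type II theories

Throughout this section $n=4\ell$ and $\tau=-1$. Solutions may be complex. They may also have finitely many real poles, which we bypass in the complex $x$-plane.

**Theorem 2.** *Let $c,\Gamma\in\mathbb C$. Suppose a solution of (1) has a perturbative end of class $2$ or $5^\pm$ at $-\infty$, and of class $4^\pm$ at $+\infty$. Then the corresponding entry below holds, for one choice of sign.*

| | $4^+$ | $4^-$ |
|---|---|---|
| $2$ | impossible | $2\cos2\pi\Gamma=e^{\pm2\pi ic}$ |
| $5^-$ | $c\pm\Gamma\in\mathbb Z+\frac12$ | impossible |
| $5^+$ | impossible | $2\cos2\pi\Gamma=-e^{\pm2\pi ic}$ |

**Corollary 2.** *For no values of $c,\Gamma$ does a solution join the two ends of the type IIA curve, or the two ends of the type IIB curve. Changing the signs of $v_0$ does not restore either theory:*

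- *For $\Gamma^2=\frac14$ and real $c$, there is no solution of type $2|4^\pm$.*
- *For $c=0$, solutions of type $5^\pm|4^\pm$ can occur only for a discrete set of $\Gamma$, which contains no integer.*

The corollary can be read off from the table. To prove the theorem, we compute constraints on the Stokes data at each end and compare them.

### 5.1 Stokes data

Let $\mathcal S$ be the two-dimensional space of joint solutions of (5), with $\lambda$ on the universal cover of $\mathbb C\setminus\{0\}$. Define the monodromy by $(M\psi)(\lambda)=\psi(\lambda e^{-2\pi i})$.

The $\lambda$-system for $(\psi,\psi')$ is traceless. Its only finite singularity is a Fuchsian one at $0$, where (1) gives the exponents $\pm\Gamma$. Hence
$$\det M=1,\qquad\operatorname{tr}M=2\cos2\pi\Gamma .$$

By (2) and (6), the series $f_\pm=(\frac12R'\pm2\lambda)/R$ solve both Riccati equations. By (4),
$$Bf_+-\tfrac12B'=-\lambda^N+x\lambda-c-1+O(\lambda^{-1}).$$
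The corresponding formal solution therefore behaves as $\lambda^{-c-1}e^{\theta}$, with $\theta=x\lambda-\lambda^N/N$. The other formal solution carries $e^{-\theta}$.

Call $|\arg\lambda-k\pi/N|\le\pi/2N$ *sector $k$*. Let $y_k\subset\mathcal S$ be the line of solutions that decay along its central ray. This line does not depend on $x$, because transport over a bounded $x$-interval changes a solution by a factor of at most $e^{C|\lambda|}$.

For even $k$, normalize $\eta_k\in y_k$ by $\eta_k\sim\lambda^{-c-1}e^\theta$ at one fixed $x$. Put $\varepsilon=e^{2\pi ic}$. The standard theory of irregular singularities [11, 14] gives
$$y_k\ne y_{k+1},\qquad My_k=y_{k+2N},\qquad \eta_{k+2}-\eta_k\in y_{k+1},\qquad M\eta_k=\varepsilon\,\eta_{k+2N}. \tag{10}$$
In particular, $y_k=y_{k+2}$ implies $\eta_k=\eta_{k+2}$.

Note that $2N=8\ell+2$. The rays of argument $-\pi/2$, $\pi/2$ and $3\pi/2$ separate the sector pairs $(-2\ell-1,-2\ell)$, $(2\ell,2\ell+1)$ and $(6\ell+1,6\ell+2)$, respectively.

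### 5.2 The WKB lemma

At a perturbative end, put $\lambda=|x|^{1/n}\mu$. Then $|x|^{-2/n}Q$ and $|x|^{-1}B$ tend to
$$Q_\circ=\mu^2-u_0\mu+\rho^2,\qquad B_\circ=\sigma-\sum_{j=0}^n\rho^jP_j(z)\mu^{n-j},$$
with errors $O(T^{-1})$. If $\rho=0$, replace $\rho^jP_j(z)$ by $d_ju_0^j$. Define
$$s=\sqrt{Q_\circ},\qquad G=\frac{(n\sigma+B_\circ)\,s}{N}.$$

On the sheet $s\sim\mu$, the leading-order string equations read
$$B_\circ s/\mu=\sigma-\mu^n+O(\mu^{-2}),\qquad B_\circ(0)Q_\circ(0)=0.$$
The first implies $G_\mu=\sigma-\mu^n+O(\mu^{-2})$. So the polynomial $\mu sG_\mu-B_\circ Q_\circ$ is bounded, and by the second it vanishes at $0$. Therefore
$$\mu G_\mu=B_\circ s=NG-n\sigma s .$$
Integrate this along a ray that avoids the zeros of $Q_\circ$, continuing $s\sim\mu$ inward from infinity. For $h=\operatorname{Re}G$ we obtain
$$r^{-N}h(re^{i\alpha})=-\frac{\cos N\alpha}{N}+n\sigma\int_r^\infty\frac{\operatorname{Re}s(r'e^{i\alpha})}{r'^{\,N+1}}\,dr'. \tag{11}$$

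Let $\Sigma$ be the set of points $X=(\mu,s)$, with $\mu$ on the universal cover of $\mathbb C\setminus\{0\}$ and $s^2=Q_\circ(\mu)\ne0$. Write $X^*=(\mu,-s)$, and let $\Sigma_-=\{X\in\Sigma:\operatorname{Re}G\le0\}$.

**Lemma 2.** *A perturbative end determines a locally constant map $Y$ from $\Sigma_-$ to lines in $\mathcal S$, with these properties.*

*(a) If $\operatorname{Re}G(X)=0$, then $Y(X)\ne Y(X^*)$.*

*(b) If $\mu$ is large, lies in sector $k$, and $s\sim(-1)^k\mu$, then $Y(X)=y_k$.*

*(c) Increasing $\arg\mu$ by $2\pi$ replaces $Y$ by $MY$.*

The proof is in the Appendix. In practice, two sectors joined by a path in $\Sigma_-$ have the same line. The path may pass through saddle points of $G$.

### 5.3 The data at each end

The symmetry (3) preserves the classes and the table in Theorem 2. We may therefore assume that the class 4 end has $u_0=b$ or $u_0=ib$. In both cases $B_\circ(0)=n/(2n+1)>0$.

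**Class 2** ($\sigma=-1$). On the sheet $s=\mu$ we have $G=-\mu-\mu^N/N$. The even central rays in the right half-plane have $h<0$, and small arcs on which $h<0$ join them. The same holds on the other sheet for the odd central rays in the left half-plane. Thus
$$y_{-2\ell}=y_{-2\ell+2}=\dots=y_{2\ell},\qquad y_{2\ell+1}=y_{2\ell+3}=\dots=y_{6\ell+1}. \tag{12}$$

**Class $5^-$** ($\sigma=-1$). Here $\operatorname{Re}s$ vanishes only on two vertical half-lines in $\operatorname{Re}\mu=u_0/2$. On the sheet $\operatorname{Re}s>0$ we have $G(0)=-n|\rho|/N<0$. So a full punctured neighbourhood of the origin lies in $\Sigma_-$, and by (c) its line $A$ is invariant under $M$.

By (11), the positive real axis on this sheet lies in $\Sigma_-$. So does the central ray $6\ell+1$ if $u_0>0$, and the central ray $-2\ell$ if $u_0<0$. Hence
$$MA=A,\qquad A=y_0,\qquad A\in\{y_{6\ell+1},\,y_{-2\ell}\}. \tag{13}$$

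**Class $5^+$** ($\sigma=-1$). On the imaginary axis $Q_\circ<0$ and $B_\circ$ is real, so $\operatorname{Re}G=0$ on both sheets. Also
$$G_\mu(0)=-\rho^{n-1}P_{n-1}(z)\,s(0)\ne0,$$
because $P_{n-1}(z)=zP_n(z)$, and $z\ne0$ since $P_n(0)>0$.

Near the origin, $\Sigma_-$ is therefore the right half-disc on one sheet and the left half-disc on the other. Follow the imaginary axis from bottom to top on each sheet, passing the origin on the permitted side. The ratio $s/\mu$ changes sign between the two ends, so one of the following holds:
$$\begin{aligned}&\text{(i)}\ \ y_{-2\ell}=y_{2\ell+1},\quad y_{6\ell+1}=y_{2\ell};\\ &\text{(ii)}\ \ y_{6\ell+2}=y_{2\ell+1},\quad y_{-2\ell-1}=y_{2\ell}.\end{aligned} \tag{14}$$

**Class $4^+$** ($\sigma=1$, $Q_\circ=\mu(\mu-b)$). Use the sheet $s\sim\mu$, cut along $[0,b]$. Off the cut, $\operatorname{Re}s$ has the sign of $\operatorname{Re}\mu-b/2$. On the cut, $h=0$.

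Near the origin $G^2$ is a local coordinate, and it is negative exactly on the cut. So $h\le0$ on a small slit disc $0\le\arg\mu\le2\pi$. Call its line $E$.

By (11), $h<0$ on both imaginary half-axes and on the even central rays in the left half-plane. At $\arg\mu=0$ the two sheets carry $E$ and $M^{-1}E$, and these differ by (a). Thus
$$E=y_{2\ell}=y_{2\ell+2}=\dots=y_{6\ell+2},\qquad y_{-2\ell}=M^{-1}E\ne E. \tag{15}$$

**Class $4^-$** ($\sigma=1$, $Q_\circ=\mu(\mu-ib)$). Now $\operatorname{Re}s$ vanishes only on the imaginary axis outside the open segment from $0$ to $ib$. Use the sheet $\operatorname{Re}s\le0$, with $-\pi/2\le\arg\mu\le3\pi/2$. On it, $s\sim-\mu$ to the right and $s\sim\mu$ to the left.

As before, a small slit disc lies in $\Sigma_-$; call its line $E$. By (11), the odd central rays on the right and the even central rays on the left lie in $\Sigma_-$. So do both sides of the negative imaginary axis, where $B_\circ$ is real and $s$ is imaginary. Therefore
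$$E=y_{-2\ell-1}=y_{-2\ell+1}=\dots=y_{2\ell-1}=y_{2\ell+2}=y_{2\ell+4}=\dots=y_{6\ell+2}. \tag{16}$$
It follows that $y_{6\ell+1}=ME$ and $y_{-2\ell}=M^{-1}E$. Both differ from $E$, because adjacent lines are distinct.

For either class 4 end, put $\eta_-=\eta_{-2\ell}$ and $\eta_+=\eta_{6\ell+2}$. These form a basis of $\mathcal S$, the vector $\eta_+$ spans $E$, and
$$M\eta_-=\varepsilon\eta_+. \tag{17}$$

### 5.4 Proof of Theorem 2

**$2|4^+$.** Equation (12) gives $y_{-2\ell}=y_{2\ell}$, which contradicts (15).

**$5^-|4^-$.** By (13), one of $y_{6\ell+1}$ and $y_{-2\ell}$ is $M$-invariant. By (16) these lines are $ME$ and $M^{-1}E$. Neither is invariant, since $ME\ne E$.

**$5^+|4^+$.** By (15), $y_{2\ell}=y_{6\ell+2}$. Either alternative in (14) then identifies two adjacent lines, which is impossible.

**$2|4^-$.** By (12) and (16), $\eta_{2\ell}=\eta_-$, $\eta_{2\ell+2}=\eta_+$ and $y_{2\ell+1}=ME$. So (10) gives $M\eta_+=\beta(\eta_+-\eta_-)$ for some $\beta$. With (17), we get $\det M=\beta\varepsilon$ and $\operatorname{tr}M=\beta$. Hence $2\cos2\pi\Gamma=\varepsilon^{-1}$.

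**$5^+|4^-$.** Alternative (ii) of (14) would give $y_{2\ell}=y_{2\ell-1}$, so (i) holds.

The odd lines between $y_{-2\ell}$ and $y_{2\ell}$ all equal $E$, so $\eta_{2\ell}-\eta_-\in E$. Also $\eta_{2\ell}-\eta_+\in y_{2\ell+1}=y_{-2\ell}$. Therefore $\eta_{2\ell}=\eta_++\eta_-$.

Since $y_{2\ell}=ME$, we have $M\eta_+=\beta(\eta_++\eta_-)$. Now $\det M=-\beta\varepsilon$ and $\operatorname{tr}M=\beta$, so $2\cos2\pi\Gamma=-\varepsilon^{-1}$.

**$5^-|4^+$.** We need more information about the class $4^+$ end. By (11), on each ray in the open first quadrant, $r^{-N}h$ attains its maximum on the line $\operatorname{Re}\mu=b/2$.

For even $k$ with $0\le k<2\ell$, let $J_k$ be the part of this line in sector $k$ with $\operatorname{Im}\mu>0$. There are two possibilities.

- If $h\le0$ at some point of $J_k$, then the whole ray through that point lies in $\Sigma_-$. Hence $y_k=E$.
- Otherwise $h>0$ on $J_k$. By (11), $h$ stays positive along the boundary rays of the sector from $J_k$ outward. Passing to the other sheet, we find $y_{k-1}=y_{k+1}$ if $k>0$. If $k=0$, the segment starts on the cut, and we find $y_1=M^{-1}E$.

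By (13), $y_0$ is $M$-invariant, so $y_0\ne E$. Thus $y_1=M^{-1}E$.

Consider the even indices in $(0,2\ell]$ whose line is $E$; they include $2\ell$. Before the first such index $k_1$, all odd lines equal $M^{-1}E$. So $\eta_{k_1}-\eta_0\in M^{-1}E$.

Between two consecutive such indices $k<k'$, all odd lines coincide. So $\eta_{k'}-\eta_k\in y_{k+1}\cap E=0$. It follows that $\eta_0-\eta_+\in M^{-1}E=\mathbb C\eta_-$.

The same argument in the fourth quadrant gives $\eta_0-\eta_-\in\mathbb C\eta_+$. Hence $\eta_0=\eta_++\eta_-$.

This vector is an eigenvector of $M$. By (17) and $\det M=1$, its eigenvalue is $-\varepsilon^{-1}$. The eigenvalues of $M$ are $e^{\pm2\pi i\Gamma}$, so $c\pm\Gamma\in\mathbb Z+\frac12$ for one sign.

Undoing the symmetry (3) exchanges $\varepsilon$ and $\varepsilon^{-1}$, which accounts for the signs in the table. $\square$

### 5.5 Oscillating tails

One might try to rescue type IIB by allowing oscillations that are larger than the first perturbative correction. This also fails.

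**Proposition.** *The case $2|4^+$ remains impossible if, at $+\infty$, we assume only that*
$$u^{(j)}=x^{(j+1)/n}\big(u_0\delta_{j0}+o(1)\big),\qquad v^{(j)}=x^{(j+2)/n}\big(v_0\delta_{j0}+o(1)\big)\quad\text{for all } j.$$

*Proof.* Equations (18) and (19) of the Appendix hold with $o(1)$ in place of $O(T^{-1})$. Where $\operatorname{Re}G<0$, the point $F=s$ is a repelling equilibrium of the limit of (18). So exactly one line $Y(X)$ has $F\to s$.

By (19), the property $F\to s$ propagates along paths on which $\operatorname{Re}G$ has positive derivative. Hence $Y$ is locally constant on $\{\operatorname{Re}G<0\}$ away from the isolated zeros of $G_\mu$. Removing these zeros does not disconnect any region. The proof of (b) is unchanged.

As in section 5.3, $y_{2\ell}$ is then the line of the open slit disc $0<\arg\mu<2\pi$. Likewise $y_{-2\ell}$ is the line of the slit disc $-2\pi<\arg\mu<0$.

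Cross the cut near the origin from above, with $\operatorname{Re}G$ increasing. At the point reached, $y_{2\ell}$ has $F\to s$, whereas $y_{-2\ell}$ has $F\to-s$. The two lines differ, which contradicts (12). $\square$

## 6 Discussion

A smooth 't Hooft curve does not by itself imply a non-perturbative solution. It does imply one, for large parameters, when the linearized equation has no oscillating mode along it. Lemma 1 establishes this for type 0B at every order, by showing that $B$ has no zero where $Q\le0$.

At a class 4 end there is always such a zero. It lies in $(0,b)$ for $4^+$, where $B_\circ(0)>0$ and $B_\circ(b)=-n$. For $4^-$ it lies on the negative imaginary axis. Theorem 2 shows that both type II curves then fail to lift. This leaves the perturbative identifications of [2] untouched, but the DWW string equations do not complete those pairs of expansions.

The theorem also constrains a constant that the 't Hooft limit cannot see. A family of $5^-|4^+$ solutions on a line $c\pm\Gamma=\xi$ requires $\xi\in\mathbb Z+\frac12$. For the analogous $n=1$ problem, which our theorem does not cover, the value found numerically in [1] was $\xi=-\frac12$.

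Two questions remain open. We have proved that the three selection rules are necessary, but not that they are sufficient. And Theorem 1 requires large parameters, so it does not decide whether the type 0B solutions stay pole-free down to small flux.

## Appendix: Proof of Lemma 2

Put $F=|x|^{-1/n}f$ and regard it as a function of $T$ and $\mu$. The Riccati equations become
$$\partial_TF=\frac{n\sigma+B_\circ}{N}\,(Q_\circ-F^2)+O(T^{-1}), \tag{18}$$
$$T^{-1}\partial_\mu F=\frac{B_\circ}{\mu}\,(Q_\circ-F^2)+O(T^{-1}). \tag{19}$$
Each error is a quadratic polynomial in $F$ whose coefficients are $O(T^{-1})$, locally uniformly in $\mu$. A solution along any curve in the $(T,\mu)$ space determines a line in $\mathcal S$.

**Approximate solutions.** Near a point of $\Sigma$, define
$$f_0=\sqrt Q,\qquad f_{j+1}=\sqrt{Q-f_j'},$$
on the branch given by $s$. The derivative bounds of section 2.3 give
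$$e_1[f_K]=(f_K-f_{K-1})'=O(|x|^{2/n}T^{-K-1}).$$
Each further $x$-derivative gains a factor $|x|^{-1}$.

Now solve (6) for the term $2fe_2$ and iterate. Each step gains a factor $T^{-1}$, so
$$e_2[f_K]=O(|x|^{1/n}T^{-K-1}).$$
These estimates also hold at zeros of $B_\circ$, since we never divide by $B$.

Put $F_K=|x|^{-1/n}f_K$ and $\delta=F-F_K$. Then
$$\partial_T\delta=-\big(2G+O(T^{-1})\big)\delta+O(\delta^2)+O(T^{-K}), \tag{20}$$
$$\partial_\mu\delta=-\big(2TG_\mu+O(1)\big)\delta+O(T\delta^2)+O(T^{-K}). \tag{21}$$
All $F_K$ with $K\geq1$ agree up to $O(T^{-2})$. So, for large $T$, the $O(T^{-1})$ term in (20) is bounded by $C/T$ with $C$ independent of $K$.

**Definition of $Y$.** Let $X\in\Sigma_-$. Since $\operatorname{Re}G\le0$, the linear propagator of (20) from $T'$ back to $T<T'$ is bounded by $(T'/T)^C$.

For large $K$, integration from $T=\infty$ and a contraction argument give a solution with $\delta=O(T^{1-K})$. The difference of two solutions with $\delta=O(T^{-C-2})$ either vanishes or is bounded below by a multiple of $T^{-C}$, so it vanishes.

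The solution is therefore unique, and independent of $K$ for large $K$. We define $Y(X)$ to be its line. It has $F\to s$, which proves (a). Property (c) is immediate.

**Local constancy.** Along a compact path on which $\operatorname{Re}G$ does not decrease, the linear propagator of (21) is bounded uniformly in $T$. For $K\ge3$, the estimate $\delta=O(T^{1-K})$ therefore propagates along the path. If the path lies in $\Sigma_-$, its endpoints have the same line.

Near any $X_0\in\Sigma_-$ there is a local coordinate $\chi$ with $G-G(X_0)=\chi^m$. On each radial segment in $\chi$, the function $\operatorname{Re}G$ is monotone. So every nearby point of $\Sigma_-$ is joined to $X_0$ by a path of this kind, in one direction or the other.

**Proof of (b).** On the central ray of sector $k$, put $r=|\mu|$ and $F=(-1)^k\mu H$. The $\lambda$-equation becomes
$$r\,\partial_rH=Tr^N\big(H^2-1+O(r^{-1})\big),$$
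uniformly for large $T$ and bounded $H$. For a sufficiently large $r_0$, the disc $|H-1|\le\frac12$ is therefore invariant as $r$ decreases to $r_0$.

The line $y_k$ has $H\to1$ as $r\to\infty$. So at $r=r_0$ it lies in this disc for all large $T$, and so does $Y(X)$.

By (18), the difference of two solutions that remain in the disc either vanishes or grows exponentially in $T$. Hence $Y(X)=y_k$ on the central ray.

Finally, on this sheet (11) gives
$$\operatorname{Re}G=-\frac{r^N}{N}\cos(N\alpha-k\pi)+O(r),$$
and the estimate may be differentiated in $\alpha$. So any point of $\Sigma_-$ far out in sector $k$ is joined to the central ray by a circular arc inside $\Sigma_-$. Local constancy completes the proof. $\square$
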